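\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\LU}{\mathrm{LU}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}

\title{On the Fading Number of Noncoherent Relay Channels:\\ A Short Proof of the Koch--Kramer Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch and Kramer bounded the fading number of the noncoherent relay channel with regular Gaussian fading from above and from below. A short, self-contained proof of both bounds is given. The upper bound is obtained from one entropy estimate that serves both cuts of the network. The lower bound is obtained from two point-to-point codes whose decoders divide the channel output by a codeword and test whether the quotient resembles the fading. No previously known fading number and no coding theorem is used. As a by-product, the fading number is determined exactly when the prediction error of the transmitter--relay link is at most $1/e$ times that of the relay--receiver link.
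\end{abstract}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{I}{n} a \emph{relay channel}, a third terminal listens to the transmitter and helps it reach the receiver. We consider the \emph{noncoherent} case, in which the link gains are random and nobody observes them. The gains are \emph{regular}: their past leaves some uncertainty about their present value.

Capacity then grows like the double logarithm of the signal-to-noise ratio (SNR). For point-to-point channels, this was found by Taricco and Elia \cite{TE97} under memoryless Rayleigh fading and by Lapidoth and Moser \cite{LM03} in general. The latter authors named the next term of the expansion the \emph{fading number}. Koch and Kramer \cite[Ths.~1 \& 2]{KK13} gave upper and lower bounds on the fading number of the relay channel. Their bounds identify a regime in which the relay is useless, and a regime in which it comes within one bit of a second transmit antenna.

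The proof in \cite{KK13}, which is the only one we know of, imports three fading numbers. They belong to the single-antenna channel with memory \cite[Cor.~4.42]{LM03}, the memoryless single-input multiple-output channel \cite[Cor.~4.32]{LM03}, and the multiple-input single-output (MISO) channel with memory \cite{KL05}. It also extends the decode-and-forward theorem of Cover and El Gamal \cite{CE79} to channels with memory. That step involves superposition coding, joint decoding of two dependent blocks, and the Shannon--McMillan--Breiman theorem. Two mutual-information rates must then be evaluated, each with a continuity argument that replaces past outputs by past fading.

We prove the same bounds without these ingredients, using three observations.
\begin{itemize}
\item On either cut, the output is a standard Gaussian vector times a random scale. The logarithmic moment of that scale cancels in the mutual information, so one calculation gives both upper bounds.
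\item The lower bound is already achieved by two separate hops. Every decision is based on a single block.
\item The output divided by the transmitted codeword lies, with high probability, in an explicit subset of an ellipsoid. The volume of the ellipsoid yields the rate directly, and no mutual information needs to be computed.
\end{itemize}
Apart from elementary facts on entropy and Gaussian vectors, we need only Fano's inequality, Chebyshev's inequality, and the ergodic theorem.

Several of the tools are borrowed. Log-uniform inputs and the use of an auxiliary output density for fading channels come from \cite{LM03}; Durisi and B\"olcskei \cite{DB11} give a simplified account for a single antenna. Revealing the past fading is a familiar step in converse proofs \cite{KK13,Moser06}. The division of the power range between transmitter and relay, including its optimal choice, is due to \cite{KK13}. Separated power levels with single-user detection appear earlier in Lapidoth's work on noncoherent networks \cite{Lapidoth05}. Multihopping is a textbook scheme \cite[Sec.~16.4]{EK11}. Our decoder is a multiplicative version of the classical geometric decoder for additive noise \cite{Shannon49,Lapidoth96}.

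Sections~\ref{sec:channel} and \ref{sec:capacity} fix the model and the notation, and Section~\ref{sec:results} states the results. The two bounds are proved in Sections~\ref{sec:upper} and \ref{sec:lower}. Section~\ref{sec:coherent}, on which those proofs do not depend, derives the by-product. Section~\ref{sec:conclusion} concludes.

\section{Channel Model}
\label{sec:channel}
The model is that of \cite{KK13}. At time $k$, the relay and the receiver observe, respectively,
\begin{IEEEeqnarray}{rCl}
Y_{r,k} & = & H_{1,k}X_k+Z_{r,k}\\
Y_k & = & H_{2,k}X_k+H_{3,k}X_{r,k}+Z_k.
\end{IEEEeqnarray}
The input sequence $X_1^n=(X_1,\ldots,X_n)$ is a function of a message $M$, which is uniform on a finite set $\set{M}$. The relay's symbol $X_{r,k}$ is a function of $Y_{r,1}^{k-1}$. The receiver estimates $M$ from $Y_1^n$.

The message, the three fading processes, and the two noise processes are mutually independent. All five processes are zero-mean, circularly-symmetric, and complex Gaussian. The noise samples are independent and identically distributed (i.i.d.) with variance $\sigma^2$. Each fading process is stationary and ergodic with unit variance. Its \emph{prediction error} is
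\begin{equation}
\label{eq:eps}
\eps_\ell^2\triangleq\inf\E{\Bigl|\sum_{j=0}^{\kappa}p_jH_{\ell,-j}\Bigr|^2},\quad \ell=1,2,3
\end{equation}
where the infimum is over all $\kappa\geq0$ and all complex $p_0,\ldots,p_\kappa$ with $p_0=1$. Clearly $\eps_\ell^2\leq1$, and regularity means that $\eps_\ell^2>0$. In \cite{KK13}, this quantity is expressed through the spectral distribution function $F_\ell$ by the classical formula $\eps_\ell^2=\exp\int_{-1/2}^{1/2}\log F_\ell'(\lambda)\,\mathrm{d}\lambda$. We use only \eqref{eq:eps}.

The inputs obey the peak-power constraints $|X_k|\leq\A$ and $|X_{r,k}|\leq\A_r$. We put $\SNR\triangleq\A^2/\sigma^2$ and keep $\rho\triangleq\A/\A_r$ fixed. After rescaling all signals, we may and do assume that $\sigma=1$.

\section{Channel Capacity and Fading Number}
\label{sec:capacity}
Logarithms are natural. The capacity $C(\SNR,\rho)$ is the supremum of all $R$ such that, for each $\delta>0$, some code has $\frac1n\log|\set{M}|>R-\delta$ and error probability below $\delta$. The fading number is
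\begin{equation}
\chi\triangleq\varlimsup_{\SNR\to\infty}\bigl\{C(\SNR,\rho)-\log\log\SNR\bigr\}.
\end{equation}
With $\gamma$ denoting Euler's constant, let
\begin{equation}
\chi_\ell\triangleq-1-\gamma+\log\frac{1}{\eps_\ell^2},\quad\ell=1,2,3.
\end{equation}
This is the fading number of link $\ell$ alone \cite{LM03}, but here it serves only as an abbreviation.

Euler's constant enters as follows. If $G$ is a standard complex Gaussian vector of dimension $d\in\{1,2\}$, then $\|G\|^2$ has density $t^{d-1}e^{-t}$, $t>0$. Hence
\begin{equation}
\label{eq:logmoments}
\E{\log\|G\|^2}=\Gamma'(d)=d-1-\gamma\qquad\text{and}\qquad\E{\bigl|\log\|G\|^2\bigr|}\leq1+\frac{d}{e}<2.
\end{equation}
For the inequality, bound the density by $1$ on $(0,1)$ and use $\log t\leq t/e$ on $[1,\infty)$.

\section{Main Results}
\label{sec:results}
The first two theorems are the main results of \cite{KK13}.

\begin{theorem}[Upper bound]
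\label{thm:upper}
The channel of Section~\ref{sec:channel} satisfies
\begin{equation}
\label{eq:upper}
\chi\leq\overline{\chi}\triangleq\min\biggl\{-2\gamma+\log\frac{1}{\eps_1^2}+\log\frac{1}{\eps_2^2},\ \max\{\chi_2,\chi_3\}\biggr\}.
\end{equation}
In particular, $\chi\leq\chi_2$ if $\eps_2^2\leq\eps_3^2$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:upper}.
\end{IEEEproof}

\begin{theorem}[Lower bound]
\label{thm:lower}
The channel of Section~\ref{sec:channel} satisfies
\begin{equation}
\label{eq:lower}
\chi\geq\max\biggl\{\chi_2,\ \chi_3-\log\biggl(1+\frac{\eps_1^2}{\eps_3^2}\biggr)\biggr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:lower}.
\end{IEEEproof}

Comparing the two bounds gives the three consequences drawn in \cite{KK13}.
\begin{corollary}
\label{cor:KK}
If $\eps_2^2\leq\eps_3^2$, then $\chi=\chi_2$. If $\eps_2^2>\eps_1^2+\eps_3^2$, then $\chi>\chi_2$. If $\eps_1^2\leq\eps_3^2$, then
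\begin{equation*}
0\leq\max\{\chi_2,\chi_3\}-\chi\leq\log2.
\end{equation*}
\end{corollary}

When $\chi_3>\chi_2$, the right-hand side of \eqref{eq:lower} is strictly below $\chi_3$, however good the first hop may be. A small change of the codebooks removes this loss when the first hop is good enough. We have not found the following statement in the literature.

\begin{theorem}[Exact fading number]
\label{thm:exact}
The channel of Section~\ref{sec:channel} satisfies $\chi\geq\min\{\chi_1-1,\chi_3\}$. Consequently, if $\eps_1^2\leq\eps_3^2/e$, then
\begin{equation}
\chi=\max\{\chi_2,\chi_3\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:coherent}.
\end{IEEEproof}

Our codes obey the peak-power constraints, whereas our converse uses only
\begin{equation}
\label{eq:average}
\frac1n\sum_{k=1}^n\E{|X_k|^2+|X_{r,k}|^2}\leq\A^2+\A_r^2.
\end{equation}
The proofs therefore cover average-power constraints as well.

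\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}
Fix a code. For each of the two cuts, define an output $W_k\in\Complex^d$, a scale $S_k\geq1$, and a constant $\theta$ by the following table.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
\text{cut around the} & d & W_k & S_k & \theta\\\hline
\text{receiver} & 1 & Y_k & 1+|X_k|^2+|X_{r,k}|^2 & \min\{\eps_2^2,\eps_3^2\}\\
\text{transmitter} & 2 & (Y_{r,k},\,H_{2,k}X_k+Z_k) & 1+|X_k|^2 & \eps_1^2\eps_2^2
\end{array}
\end{equation*}
In both cases, $Y_1^n$ is a function of $W_1^n$ and, when $d=2$, of $H_{3,1}^n$, which is then independent of $(M,W_1^n)$. Therefore
\begin{equation}
\label{eq:chain}
I(M;Y_1^n)\leq I(M;W_1^n)\leq\sum_{k=1}^n\Bigl[h(W_k)-h\bigl(W_k\bigm|M,W_1^{k-1}\bigr)\Bigr].
\end{equation}
We bound the two entropies so that the same term $d\,\E{\log S_k}$ appears in each.

\subsection{Lower bound on $h(W_k|M,W_1^{k-1})$}
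Condition on $M$ and on all fading and noise samples at times $1,\ldots,k-1$. This determines $W_1^{k-1}$, $X_k$, and $X_{r,k}$. The five samples at time $k$ remain independent and Gaussian, and by \eqref{eq:eps} the variance of $H_{\ell,k}$ is at least $\eps_\ell^2$. So $W_k$ is conditionally Gaussian, and the determinant of its covariance matrix is at least
\begin{equation*}
1+\eps_2^2|X_k|^2+\eps_3^2|X_{r,k}|^2\quad(d=1),\qquad\bigl(1+\eps_1^2|X_k|^2\bigr)\bigl(1+\eps_2^2|X_k|^2\bigr)\quad(d=2).
\end{equation*}
Since $\eps_\ell^2\leq1$, both expressions are at least $\theta S_k^d$. The additional conditioning cannot increase entropy, so
\begin{equation}
\label{eq:hcond}
h\bigl(W_k\bigm|M,W_1^{k-1}\bigr)\geq d\log(\pi e)+\log\theta+d\,\E{\log S_k}.
\end{equation}

\subsection{Upper bound on $h(W_k)$}
The inputs that appear in $W_k$ are independent of the fading and noise samples that appear in it. For $d=1$, this holds because the relay sees only $M$, $\{H_{1,k}\}$, and $\{Z_{r,k}\}$ through its observations. Thus $G_k\triangleq W_k/\sqrt{S_k}$ is a standard complex Gaussian vector, and
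\begin{equation*}
T_k\triangleq\log\|W_k\|^2=\log S_k+\log\|G_k\|^2.
\end{equation*}
Let $L\triangleq\log(1+\A^2+\A_r^2)$, and let $\Delta(t)$ be the distance from $t$ to the interval $[0,L]$. We have $\Delta(\log S_k)=\max\{\log(S_ke^{-L}),0\}\leq S_ke^{-L}$. Hence, by \eqref{eq:logmoments},
\begin{equation*}
\E{\Delta(T_k)}\leq e^{-L}\E{S_k}+2.
\end{equation*}
The function
\begin{equation*}
q(z)\triangleq\frac{\exp\bigl(-\Delta(\log\|z\|^2)/\sqrt{L}\bigr)}{\pi^d\|z\|^{2d}\,\bigl(L+2\sqrt{L}\bigr)},\quad z\in\Complex^d\setminus\{0\}
\end{equation*}
is a probability density, because for $d\in\{1,2\}$ the volume element in the variable $t=\log\|z\|^2$ is $\pi^d\|z\|^{2d}\,\mathrm{d}t$. Nonnegativity of relative entropy gives $h(W_k)\leq-\E{\log q(W_k)}$, and so
\begin{equation}
\label{eq:hout}
h(W_k)\leq d\log\pi+d\,\E{\log S_k}+d(d-1-\gamma)+\log\bigl(L+2\sqrt{L}\bigr)+\frac{e^{-L}\E{S_k}+2}{\sqrt{L}}.
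\end{equation}

\subsection{Combining the bounds}
Insert \eqref{eq:hcond} and \eqref{eq:hout} into \eqref{eq:chain}. The terms $d\,\E{\log S_k}$ cancel, and $\frac1n\sum_k\E{S_k}\leq e^L$ by \eqref{eq:average}. This leaves
\begin{equation*}
\frac1nI(M;Y_1^n)\leq\log\bigl(L+2\sqrt{L}\bigr)+\frac{3}{\sqrt{L}}+d(d-2-\gamma)+\log\frac1\theta.
\end{equation*}
The constant $d(d-2-\gamma)$ equals $-1-\gamma$ for $d=1$ and $-2\gamma$ for $d=2$. The two cuts thus produce the two arguments of the minimum in \eqref{eq:upper}. By Fano's inequality,
\begin{equation}
C(\SNR,\rho)\leq\log\bigl(L+2\sqrt{L}\bigr)+\frac{3}{\sqrt{L}}+\overline{\chi}
\end{equation}
at every SNR. Since $L=\log\SNR+O(1)$, Theorem~\ref{thm:upper} follows.

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
Boldface letters denote vectors in $\Complex^n$, and their products and quotients are taken componentwise. For $0<a<b$, we write $X\sim\LU(a,b)$ if $\log|X|^2$ is uniform on $[\log a,\log b]$ and the phase of $X$ is uniform and independent of $|X|$. We call such an $X$ \emph{log-uniform} of \emph{width} $w=\log(b/a)$. On its support, $X$ has density $1/(\pi w|x|^2)$. For every $y\neq0$, the quotient $y/X$ is again log-uniform of width $w$.

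Dividing the output by the correct codeword returns the fading plus a small perturbation. Dividing it by a wrong log-uniform codeword returns a log-uniform vector, whose probability is spread thinly. The next proposition gives a test that separates the two cases.

\begin{proposition}[Quotient test]
\label{prop:test}
For every $\delta>0$, there are $\eta>0$ and sets $\set{T}_{\ell,n}\subset\Complex^n$, $\ell=1,2,3$, $n\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] If the components of $\vect{X}$ are independent and log-uniform of widths $w_1,\ldots,w_n$, then for every $\vect{y}\in\Complex^n$
\begin{equation*}
\Pr\bigl(\vect{y}/\vect{X}\in\set{T}_{\ell,n}\bigr)\leq\frac{e^{-n(\chi_\ell-2\delta)}}{w_1\cdots w_n}.
\end{equation*}
\item[(b)] For each $n$, let $\vect{Y}=\vect{H}\vect{X}+\vect{V}$, where $\vect{H}$ consists of $n$ consecutive samples of $\{H_{\ell,k}\}$. Suppose that the components of $\vect{X}$ are nonzero and that their phases are i.i.d., uniform, and independent of $(\vect{H},\vect{V},|X_1|,\ldots,|X_n|)$. If $\Pr(\|\vect{V}/\vect{X}\|\leq\eta\sqrt{n})\to1$ as $n\to\infty$, then $\Pr(\vect{Y}/\vect{X}\in\set{T}_{\ell,n})\to1$.
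\end{enumerate}
\end{proposition}
\begin{IEEEproof}
It suffices to treat one $\ell$ and then take the smallest of the three values of $\eta$. Choose $p_0=1,p_1,\ldots,p_\kappa$ so that the expectation in \eqref{eq:eps} equals some $s^2<\eps_\ell^2e^\delta$. Put $c\triangleq\sum_j|p_j|$, and choose $\eta>0$ with $(s+c\eta)^2<\eps_\ell^2e^\delta$. Let $P$ be the $n\times n$ matrix given by $(P\vect{z})_k=\sum_jp_jz_{k-j}$, where $z_i=0$ for $i\leq0$. It is triangular with unit diagonal, and its operator norm is at most $c$. Define
\begin{equation}
\label{eq:test}
\set{T}_{\ell,n}\triangleq\Biggl\{\vect{z}\in\Complex^n\colon\ \|P\vect{z}\|^2\leq n\eps_\ell^2e^\delta,\quad\prod_{k=1}^n|z_k|^2\geq e^{-n(\gamma+\delta)}\Biggr\}.
\end{equation}

(a) If some $y_k$ is zero, then the probability is zero. Otherwise, by the second condition in \eqref{eq:test}, the density of $\vect{y}/\vect{X}$ on $\set{T}_{\ell,n}$ is at most $e^{n(\gamma+\delta)}/(\pi^nw_1\cdots w_n)$. By the first condition and $\det P=1$, the volume of $\set{T}_{\ell,n}$ is at most
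\begin{equation*}
\frac{(\pi n\eps_\ell^2e^\delta)^n}{n!}\leq\bigl(\pi e^{1+\delta}\eps_\ell^2\bigr)^n.
\end{equation*}
The product of these two bounds is the claimed bound.

(b) Write $\vect{Y}/\vect{X}=\vect{H}+\vect{D}$ with $\vect{D}\triangleq\vect{V}/\vect{X}$. The ergodic theorem and \eqref{eq:logmoments} give, in probability,
\begin{equation}
\label{eq:ergodic}
\frac1n\|P\vect{H}\|^2\to s^2\qquad\text{and}\qquad\frac1n\sum_{k=1}^n\log|H_k|^2\to-\gamma.
\end{equation}
Since $\|P(\vect{H}+\vect{D})\|\leq\|P\vect{H}\|+c\|\vect{D}\|$, the first condition in \eqref{eq:test} holds with probability tending to one.

For the second condition, fix $(\vect{H},\vect{V},|X_1|,\ldots,|X_n|)$ and factor out the larger of $H_k$ and $D_k$:
\begin{equation*}
\log|H_k+D_k|^2=\log\max\bigl\{|H_k|^2,|D_k|^2\bigr\}+N_k\geq\log|H_k|^2+N_k.
\end{equation*}
Here $N_k=\log|1+t_ke^{\mathrm{i}\Phi_k}|^2$, with fixed $t_k\in[0,1]$ and independent uniform phases $\Phi_k$. The Fourier series
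\begin{equation*}
\log|1+te^{\mathrm{i}\phi}|^2=-2\sum_{j\geq1}\frac{(-t)^j}{j}\cos j\phi
\end{equation*}
converges in mean square for $0\leq t\leq1$. It shows that $N_k$ has mean zero and variance at most $2\sum_jj^{-2}$. By Chebyshev's inequality, $\frac1n\sum_kN_k\to0$ in probability. Together with \eqref{eq:ergodic}, this gives the second condition with probability tending to one.
\end{IEEEproof}

Fix $\delta>0$ and put $K\triangleq9/\eta^2$. This constant does not depend on the SNR, which we take large enough that all widths and rate bounds below are positive. Every codebook has $\lceil e^{nR}\rceil$ codewords. To \emph{decode with} $\set{T}_{\ell,n}$ means to output the unique index whose codeword $\vect{x}$ satisfies $\vect{y}/\vect{x}\in\set{T}_{\ell,n}$, where $\vect{y}$ is the observed block. If there is no unique such index, the decoder outputs $1$.

\subsection{Direct transmission}
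Keep the relay silent, draw a codebook with i.i.d.\ $\LU(K,\A^2)$ symbols, and decode with $\set{T}_{2,n}$. Here $\vect{V}=\vect{Z}$, so $\|\vect{V}/\vect{X}\|\leq\eta\|\vect{Z}\|/3$, while $\|\vect{Z}\|/\sqrt{n}\to1$. By (b), the transmitted codeword passes the test with probability tending to one. The other codewords are independent of the output. By (a) and the union bound, the probability that one of them passes tends to zero if
\begin{equation*}
R<\log\log(\A^2/K)+\chi_2-2\delta.
\end{equation*}
Some realization of the codebook is at least as good as the average, so these rates are achievable. Letting $\SNR\to\infty$ and then $\delta\to0$ gives $\chi\geq\chi_2$.

\subsection{Two hops}
\label{sub:twohops}
Fix $0<\alpha<1$. Draw two independent codebooks: $\{\vect{X}(m)\}$ with i.i.d.\ $\LU(K,\A^{2\alpha})$ symbols, and $\{\vect{X}_r(m)\}$ with i.i.d.\ $\LU(K\A^{2\alpha},\A_r^2)$ symbols. For $\A\geq1$, both obey the peak-power constraints. Their widths are
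\begin{equation*}
w=\alpha\log\SNR-\log K\qquad\text{and}\qquad w_r=(1-\alpha)\log\SNR-\log(K\rho^2).
\end{equation*}

Messages $m_1,\ldots,m_B$ are sent in $B+1$ blocks of length $n$, with the convention $m_0=\hat{m}_0=m_{B+1}=1$. In block $b$, the transmitter sends $\vect{X}(m_b)$ and the relay sends $\vect{X}_r(\hat{m}_{b-1})$. For $b\leq B$, the relay obtains its estimate $\hat{m}_b$ by decoding block $b$ with $\set{T}_{1,n}$ and the first codebook. For $b\geq2$, the receiver estimates $m_{b-1}$ by decoding block $b$ with $\set{T}_{3,n}$ and the second codebook.

Fix the messages. Consider an auxiliary system with the same codebooks, fading, and noise, in which the relay uses the true $m_{b-1}$ in place of $\hat{m}_{b-1}$. The two systems agree until the first wrong decision. By the union bound, it suffices to show that each of the $2B$ decisions in the auxiliary system is wrong with vanishing probability. These probabilities are unconditional, so dependence between blocks plays no role.

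At the relay, $\vect{V}=\vect{Z}_r$. At the receiver, $\vect{V}=\vect{H}_2\vect{X}(m_b)+\vect{Z}$. The choice of the power ranges gives
\begin{equation}
\label{eq:perturbation}
\biggl\|\frac{\vect{Z}_r}{\vect{X}(m_b)}\biggr\|\leq\frac{\eta}{3}\|\vect{Z}_r\|\qquad\text{and}\qquad\biggl\|\frac{\vect{H}_2\vect{X}(m_b)+\vect{Z}}{\vect{X}_r(m_{b-1})}\biggr\|\leq\frac{\eta}{3}\bigl(\|\vect{H}_2\|+\|\vect{Z}\|\bigr).
\end{equation}
By the ergodic theorem, each of $\|\vect{Z}_r\|$, $\|\vect{H}_2\|$, and $\|\vect{Z}\|$, divided by $\sqrt{n}$, tends to one in probability. At both terminals, the pair formed by the fading and $\vect{V}$ is independent of the codebook being decoded. Hence (b) applies to the transmitted codeword. The other codewords are independent of the observed block, so (a) applies to them. All $2B$ error probabilities therefore vanish as $n\to\infty$ if
\begin{equation}
\label{eq:tworate}
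R<\min\{\log w+\chi_1,\ \log w_r+\chi_3\}-2\delta.
\end{equation}

The overall rate is $BR/(B+1)$ with $B$ arbitrary, so the capacity is at least the right-hand side of \eqref{eq:tworate}. Letting $\SNR\to\infty$ and then $\delta\to0$ yields
\begin{equation*}
\chi\geq\min\{\chi_1+\log\alpha,\ \chi_3+\log(1-\alpha)\}.
\end{equation*}
For $\alpha=\eps_1^2/(\eps_1^2+\eps_3^2)$, both terms equal $\chi_3-\log(1+\eps_1^2/\eps_3^2)$. The proof of Theorem~\ref{thm:lower} is complete.

\section{Coherent Multihopping}
\label{sec:coherent}
In Section~\ref{sub:twohops}, the transmitter stays below the weakest symbol that the relay could send. But the transmitter knows $m_{b-1}$, so it need only stay below the symbol that the relay does send. This is an instance of coherent multihopping \cite[Sec.~16.4]{EK11}, and it gives Theorem~\ref{thm:exact}.

Let $K\triangleq\max\{9/\eta^2,1,\rho^{-2}\}$. Draw the relay's codebook with i.i.d.\ $\LU(K^2,\A_r^2)$ symbols, whose width is $w_r=\log\SNR-\log(K^2\rho^2)$. Given this codebook, draw for each index $m'$ a transmitter codebook $\{\vect{X}(m|m')\}_m$. All of these symbols are conditionally independent, with
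\begin{equation*}
X_k(m|m')\sim\LU\bigl(K,\ |X_{r,k}(m')|^2/K\bigr).
\end{equation*}
The peak-power constraint holds because $\A_r^2/K\leq\A^2$. In block $b$, the transmitter sends $\vect{X}(m_b|m_{b-1})$, and the relay decodes using the codebook indexed by $\hat{m}_{b-1}$. The rest of the scheme is unchanged, and we again analyze the auxiliary system in which the relay uses $m_{b-1}$.

The bounds \eqref{eq:perturbation} remain valid, with $\vect{X}(m_b|m_{b-1})$ in place of $\vect{X}(m_b)$. The codebooks are coupled only through moduli, so the phase hypothesis of Proposition~\ref{prop:test}(b) still holds at both terminals. Thus the transmitted codewords pass their tests with probability tending to one.

At the receiver, the wrong codewords are still independent of the observed block. The condition $R<\log w_r+\chi_3-2\delta$ therefore suffices, as before.

At the relay, condition on $\vect{X}_r(m_{b-1})$. The wrong codewords are then independent of the observed block and have widths $w_k=\log\bigl(|X_{r,k}(m_{b-1})|^2/K^2\bigr)$. These widths are i.i.d.\ and uniform on $(0,w_r)$, so $\E{\log w_k}=\log w_r-1$. By the law of large numbers,
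\begin{equation*}
\Pr\bigl(w_1\cdots w_n\geq(w_re^{-1-\delta})^n\bigr)\to1.
\end{equation*}
On this event, Proposition~\ref{prop:test}(a) and the union bound show that $R<\log w_r+\chi_1-1-3\delta$ suffices.

It follows that $C(\SNR,\rho)\geq\log w_r+\min\{\chi_1-1,\chi_3\}-3\delta$, and hence $\chi\geq\min\{\chi_1-1,\chi_3\}$. If $\eps_1^2\leq\eps_3^2/e$, then this minimum is $\chi_3$. Together with $\chi\geq\chi_2$ and Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:exact}.

\section{Conclusion}
\label{sec:conclusion}
The upper bound of Koch and Kramer follows from a single entropy estimate, and their lower bound follows from a single decoding test applied once per hop. The same test shows that the MISO bound $\max\{\chi_2,\chi_3\}$ is attained whenever $\chi_1\geq\chi_3+1$. The fading number remains undetermined when $\eps_3^2<\eps_2^2$ and $\eps_1^2>\eps_3^2/e$.

\end{document}
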